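\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\norm}{\mathfrak{n}}
\newcommand{\levinull}{\mathcal{N}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\core}{\mathfrak{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmk2}{Historical remark}

\title{Reduction to the Levi core by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ``reduction to the core'' theorem of Dall'Ara and Mongodi, in its quantitative form and for every compact pseudoconvex CR manifold of hypersurface type. If the differential inequality that measures the D'Angelo class has no solution, the Hahn--Banach theorem provides an obstructing measure on the unit Levi-null vectors. Testing this measure against a rapidly oscillating cosine shows that it is carried by the Levi core.
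\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a compact pseudoconvex CR manifold of hypersurface type, for instance the boundary of a smooth bounded pseudoconvex domain $\Omega\subset\C^n$, and let $\levinull\subseteq T^{1,0}M$ be the set of null vectors of its Levi form. This note gives a simple proof of the main theorem of Dall'Ara and Mongodi \cite{DM}, which relates two invariants of $M$.

\medskip

One is the \textbf{Levi core} $\core(\levinull)$. It is obtained by discarding the vectors of $\levinull$ that are not tangent to the set $\{p\colon \levinull_p\neq\{0\}\}$, and repeating the operation, transfinitely if necessary, until nothing more is discarded.

The other is the \textbf{D'Angelo class} $\mathcal{A}_M$, a natural family of real one-forms on $M$. Given a distribution $\distr\subseteq\levinull$ and $K\in(0,+\infty]$, let $\norm_K(\distr)$ be the infimum of those $t>0$ for which the inequality
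\begin{equation}\label{ineq_intro}
\overline{\alpha_{0,1}}\wedge\alpha_{0,1}<t\,\dbar\alpha_{1,0}\qquad\text{on }\distr
\end{equation}
has a solution $\alpha\in\mathcal{A}_M$ whose sup norm on $\levinull$ is less than $K$ (all definitions are recalled in Section \ref{dfn_sec}). By work of Liu \cite{Liu}, Yum \cite{Yum}, and Adachi--Yum \cite{AY}, the Diederich--Forn\ae ss index of $\Omega$ equals $1/(1+\norm_\infty(\levinull))$.

\begin{thm}[Theorems 1.3 and 5.1 of \cite{DM}]\label{main_thm}
Let $M$ be a compact pseudoconvex CR manifold of hypersurface type. Then
\[
\norm_K(\levinull)=\norm_K(\core(\levinull))\qquad\forall K\in(0,+\infty].
\]
\end{thm}

The case $K=+\infty$ says that the Diederich--Forn\ae ss index can be computed on the core. The case $K<+\infty$ is used in \cite{DM} to prove exact regularity of the $\dbar$-Neumann problem when the core is trivial. Later work on the core \cite{Treuer,DM2,GST,DMT} deals mainly with Property $(P)$ and Kohn's algorithm, and the only earlier proof of Theorem \ref{main_thm} that we know is the original one.

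\medskip

That proof follows $\norm_K$ along the transfinite sequence that defines the core. At a successor ordinal, it covers the distribution by open cones, extracts a finite subcover, and corrects the form by means of a sum of squares. This destroys the bound $K$, which is then restored by estimates with shrinking cutoff functions. Limit ordinals require a second compactness argument.

Here we study the obstruction to \eqref{ineq_intro} instead of constructing solutions, and none of these steps is needed. The proof consists of two observations.
\begin{enumerate}
\item Inequality \eqref{ineq_intro} is convex in $\alpha$. If it cannot be solved on $\levinull$, the failure is therefore witnessed by a single positive measure $\mu$ on the unit vectors of $\levinull$.
\item If $g$ vanishes at the base points of $\operatorname{supp}\mu$, then the gradient of $\lambda^{-3}\cos(\lambda^2g)$ is $O(\lambda^{-1})$ everywhere, while its complex Hessian at $Z\in\operatorname{supp}\mu$ is $-\lambda|Zg|^2$. Letting $\lambda\to+\infty$ forces $Zg=0$. Thus the vectors of $\operatorname{supp}\mu$ are tangent to the set of their own base points, and they are never discarded.
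\end{enumerate}
Ordinals occur only in the definition of the core, and finite and infinite $K$ are treated together. Apart from calculus, we use only the Hahn--Banach and Riesz theorems. Duality arguments of this kind go back to Sullivan \cite{Sullivan}, and the closest one to ours is due to Sibony \cite{Sibony}; see the historical remark at the end.

\medskip

The rest of the note has two parts:
\begin{itemize}
\item Section \ref{dfn_sec} recalls the definitions and records two immediate consequences of them.
\item Section \ref{proof_sec} contains the proof of Theorem \ref{main_thm}.
\end{itemize}

\section{The Levi core and the D'Angelo class}\label{dfn_sec}

The definitions in this section are those of \cite{DM}. We write $\pi:\C TM\to M$ for the complexified tangent bundle.

\subsection{The core of a distribution}

A (complex) \textbf{distribution} is a set $\distr\subseteq\C TM$ whose fibers $\distr_p$ are complex vector subspaces. Its \textbf{support} is $S_\distr:=\{p\colon\distr_p\neq\{0\}\}$. The \textbf{tangent distribution} to an arbitrary set $A\subseteq M$ is
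\[
\C TA:=\{Z\in\C TM\colon\ Zg=0\text{ for all }g\in C^\infty(M,\R)\text{ vanishing on }A\}.
\]
Clearly $A\subseteq B$ implies $\C TA\subseteq\C TB$.

\begin{dfn}[\textbf{Core}]
Put $\distr':=\distr\cap\C TS_\distr$. Define $\distr^{(0)}:=\distr$, $\distr^{(\gamma+1)}:=(\distr^{(\gamma)})'$, and $\distr^{(\gamma)}:=\bigcap_{\beta<\gamma}\distr^{(\beta)}$ for limit ordinals $\gamma$. The core $\core(\distr)$ is the eventual value of this decreasing sequence.
\end{dfn}

\begin{lem}[cf. Lemma 2.12 of \cite{DM}]\label{core_lem}
If $E\subseteq\distr$ is a set of nonzero vectors and $E\subseteq\C T\pi(E)$, then $E\subseteq\core(\distr)$.
\end{lem}

\begin{proof}
If a distribution $\mathcal{E}$ contains $E$, then $\pi(E)\subseteq S_{\mathcal{E}}$, and hence $E\subseteq\mathcal{E}\cap\C TS_{\mathcal{E}}=\mathcal{E}'$. The property of containing $E$ also passes to intersections, so every $\distr^{(\gamma)}$ has it.
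\end{proof}

\subsection{D'Angelo forms}

From now on $M$ is as in Theorem \ref{main_thm}. Following \cite{DM}, CR manifolds are understood to be connected and orientable. Thus $M$ has a \textbf{pseudo-Hermitian structure}, that is, a nowhere vanishing real one-form $\theta$ that annihilates $T^{1,0}M\oplus T^{0,1}M$. The \textbf{Levi distribution} is given by
\[
\levinull_p:=\{Z\in T^{1,0}_pM\colon\ d\theta(Z,\overline{W})=0\quad\forall W\in T^{1,0}_pM\}.
\]
It is closed in $\C TM$ and does not depend on $\theta$. We fix a Hermitian metric on $\C TM$ and set
\[
\Sigma:=\{Z\in\levinull\colon |Z|=1\},\qquad \|\alpha\|:=\sup_{Z\in\Sigma}|\alpha(Z)|
\]
for any one-form $\alpha$ (with $\|\alpha\|=0$ if $\Sigma$ is empty). The set $\Sigma$ is compact.

\begin{dfn}[\textbf{D'Angelo class}]
The class $\mathcal{A}_M$ consists of the one-forms
\[
\alpha_{\theta,T}(X):=\theta([T,X-\theta(X)T]),
\]
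where $\theta$ is a pseudo-Hermitian structure and $T$ is a real vector field with $\theta(T)\equiv1$.
\end{dfn}

The following transformation rule is well known.

\begin{lem}\label{gauge_lem}
If $\alpha\in\mathcal{A}_M$ and $f\in C^\infty(M,\R)$, then some element of $\mathcal{A}_M$ agrees with $\alpha+df$ on $T^{1,0}M$.
\end{lem}

\begin{proof}
If $\alpha=\alpha_{\theta,T}$ and $Z$ is a section of $T^{1,0}M$, then
\[
\alpha_{e^f\theta,\,e^{-f}T}(Z)=e^f\theta([e^{-f}T,Z])=\theta\bigl([T,Z]+(Zf)T\bigr)=\alpha(Z)+Zf.\qedhere
\]
\end{proof}

\subsection{The quantities $\norm_K(\distr)$}

Fix a smooth bundle projection $P$ of $\C TM$ onto $T^{1,0}M$ that annihilates $T^{0,1}M$. For any smooth real one-form $\alpha$ and $Z\in\levinull$, put
\begin{equation}\label{b_dfn}
b_\alpha(Z):=2\,\Re\, d(\alpha\circ P)(Z,\overline{Z})=-\Re\Bigl(\overline{Z}\bigl(\alpha(Z)\bigr)+\alpha\bigl(P[Z,\overline{Z}]\bigr)\Bigr).
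\end{equation}
The second equality is Cartan's formula, normalized as in \cite{DM}, with $Z$ extended to a local section of $T^{1,0}M$. The first expression shows that $b_\alpha$ is continuous on $\Sigma$, is linear in $\alpha$, and depends only on the restriction of $\alpha$ to $T^{1,0}M$. The second shows that the choice of $P$ is irrelevant, since $[Z,\overline{Z}]_p\in T^{1,0}_pM\oplus T^{0,1}_pM$ when $Z_p\in\levinull_p$.

In the notation of \cite[Section 4.3]{DM}, for $\alpha\in\mathcal{A}_M$ and $Z\in\levinull$ we have
\[
b_\alpha(Z)=2\,\dbar\alpha_{1,0}(Z,\overline{Z}),\qquad |\alpha(Z)|^2=2\,(\overline{\alpha_{0,1}}\wedge\alpha_{0,1})(Z,\overline{Z}).
\]
For these $\alpha$ the real part in \eqref{b_dfn} is redundant, because $\dbar\alpha_{1,0}$ is Hermitian on $\levinull$. This fact, which goes back to Boas and Straube \cite{BS}, is presupposed in writing \eqref{ineq_intro} and plays no role in our argument. By homogeneity, Definition 4.9 of \cite{DM} now takes the following form.

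\begin{dfn}\label{norm_dfn}
Let $\distr\subseteq\levinull$ be a distribution and $K\in(0,+\infty]$. Call $t>0$ \textbf{admissible} for $\distr$ if there is $\alpha\in\mathcal{A}_M$ such that
\[
\|\alpha\|<K\qquad\text{and}\qquad |\alpha(Z)|^2<t\,b_\alpha(Z)\quad\forall Z\in\Sigma\cap\distr.
\]
Then $\norm_K(\distr)$ is the infimum of the admissible $t$, with $\inf\emptyset=+\infty$.
\end{dfn}

\section{Proof of the reduction theorem}\label{proof_sec}

We use two textbook results.
\begin{itemize}
\item \emph{Hahn--Banach} \cite[Theorem 3.4(a)]{RudinFA}: if a nonempty open convex subset $U$ of a real normed space does not contain $0$, then some continuous linear functional is negative on $U$.
\item \emph{Riesz} \cite[Theorem 2.14]{RudinRCA}: a positive linear functional on the continuous functions on a compact metrizable space is given by a finite positive Borel measure.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main_thm}]
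Since $\core(\levinull)\subseteq\levinull$, it suffices to show that any $t$ admissible for $\core(\levinull)$ is admissible for $\levinull$. Fix such a $t$ and a corresponding form $\alpha$. For $f$ in the convex set
\[
F:=\{f\in C^\infty(M,\R)\colon\ \|\alpha+df\|<K\},
\]
define $q_f\in C(\Sigma,\R)$ by
\[
q_f(Z):=t\,b_{\alpha+df}(Z)-|\alpha(Z)+Zf|^2.
\]
For each $Z$, this is a concave function of $f$. By assumption, $0\in F$ and $q_0>0$ on $\Sigma\cap\core(\levinull)$. By Lemma \ref{gauge_lem}, we are done if some $q_f$ is positive on all of $\Sigma$. Suppose that none is.

\medskip

\emph{Step 1: there is an obstructing measure.} The set
\[
U:=\{u\in C(\Sigma,\R)\colon\ u<q_f\text{ on }\Sigma\text{ for some }f\in F\}
\]
is nonempty, open because $\Sigma$ is compact, and convex because $q_f$ is concave in $f$. It does not contain $0$, so some continuous linear functional $\Lambda$ is negative on $U$. If $u\in U$ and $v\geq0$, then $u-sv\in U$ for all $s>0$, whence $\Lambda v\geq0$. Thus $\Lambda$ is given by a nonzero finite positive measure $\mu$ on $\Sigma$. Since $q_f-\varepsilon\in U$ for all $\varepsilon>0$,
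\begin{equation}\label{obstruction}
\int_\Sigma q_f\,d\mu\leq0\qquad\forall f\in F.
\end{equation}

\medskip

\emph{Step 2: the measure is carried by the core.} Let $E:=\operatorname{supp}\mu$, and let $g\in C^\infty(M,\R)$ vanish on $\pi(E)$. For $\lambda>0$ put
\[
f_\lambda:=\lambda^{-3}\cos(\lambda^2g),\qquad\text{so that}\qquad df_\lambda=-\lambda^{-1}\sin(\lambda^2g)\,dg.
\]
Since $\|df_\lambda\|\leq\lambda^{-1}\|dg\|$ and $\|\alpha\|<K$, we have $f_\lambda\in F$ for large $\lambda$. At points where $g=0$, we have $df_\lambda=0$, and \eqref{b_dfn} gives
\[
b_{df_\lambda}(Z)=-\Re\,\overline{Z}(Zf_\lambda)=\lambda|Zg|^2.
\]
Hence $q_{f_\lambda}(Z)=q_0(Z)+t\lambda|Zg|^2$ for $Z\in E$, and \eqref{obstruction} becomes
\[
\int_\Sigma q_0\,d\mu+t\lambda\int_\Sigma|Zg|^2\,d\mu(Z)\leq0\qquad\text{for all large }\lambda.
\]
The second integral must therefore vanish, and by continuity $Zg=0$ for every $Z\in E$. As $g$ was arbitrary, $E\subseteq\C T\pi(E)$, and Lemma \ref{core_lem} gives $E\subseteq\core(\levinull)$.

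\medskip

It follows that $q_0>0$ on $\operatorname{supp}\mu$, so $\int_\Sigma q_0\,d\mu>0$. This contradicts \eqref{obstruction}.
\end{proof}

\begin{rmk}
The proof is unchanged if $F$ is intersected with any ball of $C^1(M,\R)$ centered at $0$, because $f_\lambda\to0$ in $C^1$. So a solution of \eqref{ineq_intro} on the core can be turned into a solution on $\levinull$, with the same $t$, by multiplying $\theta$ by a function arbitrarily $C^1$-close to $1$.
\end{rmk}

\begin{rmk2}
Producing a positive current by Hahn--Banach separation, as the obstruction to a strict differential inequality, is the method of Sullivan \cite{Sullivan} and Harvey--Lawson \cite{HL}. Sibony \cite[Proposition 2.1]{Sibony} applied it to pseudoconvex boundaries, where $\partial\dbar$-closed positive currents directed by $\levinull$ obstruct the existence of strictly plurisubharmonic functions. In \cite[Theorem 2.3]{Sibony} he obtained tangency of these currents to the strata of a real-analytic boundary by testing them against squares of defining functions. Our measure $\mu$ plays a similar role, although it is known only to satisfy the inequality \eqref{obstruction}.

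In the setting of the core, the idea of gaining a term $|Zg|^2$ from a function $g$ that vanishes at the relevant base points belongs to Dall'Ara and Mongodi, who use multiples of $g^2$ in \cite[Section 5]{DM}. The function $f_\lambda$ is a substitute for such a multiple that has small gradient. Rapid oscillations of small amplitude are a classical device, familiar for example from \cite{Nash}.
\end{rmk2}

\end{document}
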